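\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Invariant function algebras on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an irreducible Riemannian symmetric space of noncompact type
and $A$ be a unital subalgebra of $C(M)$ which is closed under locally
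uniform convergence and invariant under the connected isometry group. We
prove that $A$ consists of all constant, all holomorphic, all
antiholomorphic, or all continuous functions. There is no restriction on
the rank and no condition at infinity. For the complex ball, this is a
theorem of Rudin. The classification extends to all simply connected
symmetric spaces whose Euclidean factor is not a line. As a consequence,
we find all connected semisimple Lie groups on which every bi-invariant
function algebra is self-conjugate.
\end{abstract}

\section{Introduction}

Let $M=G/K$ be a homogeneous space of a Lie group $G$ and $C(M)$ be the
algebra of continuous complex functions on $M$, with the topology of
uniform convergence on compact sets. By an {\it invariant function
algebra} we mean a closed unital subalgebra of $C(M)$ which is stable
under $G$. It is {\it self-conjugate} if it is stable under complex
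conjugation, and {\it antisymmetric} if its only real elements are
constants. By the Stone--Weierstrass theorem, the self-conjugate algebras
are the algebras $C(G/L)$, where $L\supseteq K$ is a closed subgroup. The
problem is to find the others.

Much is known if $G$ is compact. Wolf \cite{Wo64} studied compact
symmetric spaces. Wolf \cite{Wo} and Gangolli \cite{Ga} showed that a
compact connected semisimple group carries only self-conjugate
bi-invariant algebras. Latypov (\cite{La}, see also \cite{GL}) proved that
a compact homogeneous space carries only self-conjugate invariant algebras
exactly when
\begin{itemize}
\item[(F)] the stable subgroup has finite index in its normalizer.
\end{itemize}
Gichev \cite{Gi} proved that an invariant algebra on a compact commutative
space is antisymmetric if and only if the invariant probability measure is
multiplicative on it. His method is to enlarge the group without losing
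the invariance of the algebra, and then to average over a central torus;
what remains satisfies (F).

Noncompact spaces and groups have been studied since the 1970s by
Agranovskii (\cite{Ag72}--\cite{Ag93}), Nagel and Rudin \cite{NR}, and
Gichev \cite{Gi79}. In 1983, Rudin \cite{Ru} solved the problem for the
complex ball $B$: the only invariant function algebras are $\C$, $C(B)$,
the algebra $\cO(B)$ of holomorphic functions, and its conjugate. As far
as we know, the results for general symmetric spaces require additional
hypotheses, such as conditions at infinity, and the unrestricted problem
has been open in rank greater than one, in particular for bounded
symmetric domains. The rank matters for the following reason. In rank one,
radial functions depend on one real variable, where one has the theory of
mean periodic functions and polynomial approximation on smooth arcs. In
several variables, spectral synthesis fails \cite{Gu} and a totally real
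disc need not be polynomially convex \cite{HW}.

In this paper, we solve the problem in every rank. Let $M$ be a simply
connected Riemannian symmetric space and $G$ be the identity component of
its isometry group. Write
\begin{equation}\label{derham}
M=M_0\times M_1\times\dots\times M_s,\qquad M_i=G_i/K_i,
\end{equation}
where $M_0$ is compact (possibly a point), at most one of the other
factors is Euclidean, and the rest are irreducible of noncompact type. We
count the Euclidean plane among the Hermitian factors, but no other
Euclidean space.

\begin{theorem}\label{main}
Suppose that the Euclidean factor of $M$ is not one dimensional. Then the
invariant function algebras on $M$ are exactly the closures in $C(M)$ of
the products $A_0\otimes A_1\otimes\dots\otimes A_s$, where
\begin{itemize}
\item[\rm(a)] $A_0=C(G_0/L)$ for a closed subgroup $L\supseteq K_0$ of
$G_0$;
\item[\rm(b)] for $i\geq1$, $A_i$ is $\C$, $C(M_i)$, or, if $M_i$ is
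Hermitian, $\cO(M_i)$ or $\overline{\cO(M_i)}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{irred}
Let $M$ be irreducible of noncompact type and $f\in C(M)$ be nonconstant.
If $M$ is Hermitian, suppose that $f$ is neither holomorphic nor
antiholomorphic. Then the polynomials in the $G$-translates of $f$ are
dense in $C(M)$.
\end{corollary}

Theorem~\ref{main} also determines how far the theorem of Wolf and
Gangolli extends to noncompact semisimple groups.

\begin{theorem}\label{groups}
Let $G$ be a connected semisimple Lie group. Every bi-invariant function
algebra on $G$ is self-conjugate if and only if no simple ideal of its Lie
algebra is complex or of noncompact Hermitian type.
\end{theorem}

We follow the method of \cite{Gi}. Averaging over a central circle of $K$
removes the holomorphic variables. The rest is a criterion of density
(Theorem~\ref{crit}). To prove it, we pass to a subalgebra which is
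invariant under a larger group of isometries; the principal orbits of the
enlarged stable subgroup satisfy (F). This condition gives approximation
along the orbits. It also allows us to transfer approximation from a flat
to $K$-invariant functions on $M$. On the flat, the multiplication and the
Weyl group reduce the problem to one variable (Proposition~\ref{flat}).

\section{Auxiliary material}

Lie algebras are denoted by Gothic letters, and $o$ is the base point of
$M$. For an invariant function algebra $A$, set
$A^\infty=A\cap C^\infty(M)$. This is a closed subalgebra of
$C^\infty(M)$. Convolution with smooth functions on $G$ shows that it is
dense in $A$. It is stable under $\fg$ and under integration of translates
against compactly supported measures on $G$. By the Peter--Weyl theorem,
for any compact subgroup $K$ the $K$-finite functions are dense in
$A^\infty$ in the $C^\infty$-topology. We write $\cP(V)$ for the algebra
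of holomorphic polynomials on a complex vector space $V$. Modules over
compact groups are finite dimensional.

The first lemma is a form of Shilov's decomposition theorem.

\begin{lemma}\label{local}
Let $\pi:M\to Y$ be a continuous map of manifolds and $A$ be a closed
subalgebra of $C(M)$ which contains $C(Y)\circ\pi$. If $f\in C(M)$ is a
locally uniform limit of functions in $A$ on each fibre of $\pi$, then
$f\in A$.
\end{lemma}
\begin{proof}
Let $Q\subseteq M$ be compact and $\varepsilon>0$. For $y\in\pi(Q)$,
choose $f_y\in A$ with $|f-f_y|<\varepsilon$ on $Q\cap\pi^{-1}(y)$. The
inequality persists on the part of $Q$ over a neighbourhood of $y$. If
$\{\chi_j\}$ is a partition of unity on $\pi(Q)$ subordinate to finitely
many such neighbourhoods, then
$|f-\sum(\chi_j\circ\pi)f_{y_j}|<\varepsilon$ on $Q$.
\end{proof}

In the next two lemmas, $K$ is a compact Lie group, $H$ is a closed
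subgroup, $N$ is its normalizer, and $K/H$ satisfies (F). Thus $W=N/H$ is
finite; equivalently, $(\fk/\fh)^H=0$. For a complex $K$-module $V$, set
$U=V^H$. The group $W$ acts on $U$. Both lemmas are essentially known: see
\cite{La}, \cite{GL} for the first and \cite{Lu}, \cite{LR} for the
second. We give proofs since our groups are disconnected.

We use the Kempf--Ness theorem (\cite{KN}, \cite{Sz}): if $V$ is unitary
and $\langle\xi u,u\rangle=0$ for all $\xi\in\fk$, then the orbit $K^\C u$
is closed, the stable subgroup of $u$ in $K^\C$ is $(K_u)^\C$, and each
vector in $K^\C u$ with the same property lies in $Ku$.

\begin{lemma}\label{latyp}
\begin{itemize}
\item[\rm(a)] If $u\in U$, then $\cP(V)$ is dense in $C(Ku)$.
\item[\rm(b)] If $\cP(V)^K$ does not separate $u,u'\in U$, then
$u'\in Ku$.
\item[\rm(c)] Every invariant function algebra on $K/H$ is self-conjugate.
\end{itemize}
\end{lemma}
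\begin{proof}
Fix an invariant Hermitian product. For $u\in U$, the functional
$\xi\mapsto\langle\xi u,u\rangle$ is $H$-invariant and vanishes on $\fh$.
By (F), it is zero. Hence $K^\C u\cong K^\C/(K_u)^\C$ is closed. The
regular functions on this orbit extend to polynomials, and their
restrictions are all the $K$-finite functions on $Ku$. This proves (a).
Invariants separate closed orbits, so (b) follows from the last assertion
of the Kempf--Ness theorem.

Let $E$ be a finite dimensional invariant subspace of an invariant
function algebra $A$ on $K/H$. Evaluation maps $K/H$ onto the orbit of an
$H$-fixed vector in $E^*$. By (a), $\overline E\subseteq A$. Such
subspaces $E$ span a dense subspace of $A$, and (c) follows.
\end{proof}

\begin{lemma}\label{cond}
Suppose that $K_u=H$ for all $u$ in a nonempty open subset of $U$. Then
there is a nonzero $c\in\cP(U)^W$ such that
\[
c\cdot\cP(U)^W\subseteq\cP(V)^K|_U.
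\]
\end{lemma}
\begin{proof}
The algebra $S=\cP(V)^K|_U$ is a finitely generated graded subalgebra of
$\cP(U)^W$. Suppose that all its homogeneous elements of positive degree
vanish at $u\in U$. Then $\int_Kp(ku)\,dk=p(0)$ for all $p\in\cP(V)$. So
the invariant probability measure on $Ku$ is multiplicative on $\cP(V)$,
and hence on $C(Ku)$ by Lemma~\ref{latyp}(a). Therefore $Ku$ is a point.
Taking $p$ linear, we get $u=0$.

By the Nullstellensatz, these elements of $S$ generate an ideal of finite
codimension in $\cP(U)$. By induction on the degree, $\cP(U)$ is a finite
$S$-module; so is $\cP(U)^W$. Thus the morphism
$U/W\to\operatorname{Spec}S$ is finite and surjective.

If $K_u=H$ and $S$ does not separate $u,u'\in U$, then $u'=ku$ for some
$k\in K$ by Lemma~\ref{latyp}(b). Since $kHk^{-1}=K_{u'}\supseteq H$, we
have $k\in N$. Hence the fibre through $Wu$ is a single point for a
Zariski dense set of $u$. In characteristic zero, this means that the
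morphism is birational. So $\cP(U)^W$ lies in the field of fractions of
$S$, and we take for $c$ a common denominator of finitely many generators
of this $S$-module.
\end{proof}

\begin{lemma}\label{inter}
Let $A$ be an invariant function algebra on a homogeneous space $M$ of
$G$, let $K$ be a compact subgroup of $G$, and $x\in M$. Suppose that
$A|_{Kx}$ is dense in $C(Kx)$. Then, for any complex $K$-module $V$ and
any $v\in V^{K_x}$, there is a $K$-equivariant map $F:M\to V$ with
components in $A^\infty$ such that $F(x)=v$.
\end{lemma}
\begin{proof}
Approximate the map $kx\mapsto kv$ uniformly on $Kx$ by a map $F_0$ with
components in $A^\infty$, and set $F(y)=\int_Kk^{-1}F_0(ky)\,dk$. Then
$F(x)$ is close to $v$. The attainable values thus form a dense linear
subspace of the finite dimensional space $V^{K_x}$.
\end{proof}

The last lemma is a special case of a theorem of H\"ormander and Wermer
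\cite{HW}. The short proof uses the kernel of Baouendi and Treves
\cite{BT}.

\begin{lemma}\label{gauss}
Let $Q\subset\R^r$ be a closed ball centred at $0$ and
$\varphi:2Q\to\C^r$ be a $C^1$-map such that $\|d\varphi-1\|\leq1/4$ in
the operator norm of $\C^r$. Then $\cP(\C^r)\circ\varphi$ is dense in
$C(Q)$.
\end{lemma}
\begin{proof}
Write $z^2=\sum z_j^2$. Extend $u\in C(Q)$ to a continuous function
supported inside $2Q$. The functions
\[
u_t(z)=(t/\pi)^{r/2}\int e^{-t(z-\varphi(y))^2}u(y)\det d\varphi(y)\,dy
\]
are entire, so it suffices to show that $u_t\circ\varphi\to u$ on $Q$ as
$t\to\infty$. If $\|L-1\|\leq1/4$ and $w\in\R^r$, then
$\re(Lw)^2=|\re Lw|^2-|\im Lw|^2\geq|w|^2/2$. Integrating $d\varphi$ along
a segment, we get $\re(\varphi(x)-\varphi(y))^2\geq|x-y|^2/2$. The
substitution $y=x+w/\sqrt t$ now shows that, uniformly in $x\in Q$,
\[
u_t(\varphi(x))\to u(x)\,\pi^{-r/2}\det L\int e^{-(Lw)^2}dw,
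\qquad L=d\varphi(x).
\]
The coefficient of $u(x)$ equals $1$ for real $L$, and hence for all $L$
in question by analytic continuation.
\end{proof}

\section{A criterion of density}

We begin with algebras on a real vector space. Schwartz's theorem
\cite{Sc} says that a closed translation invariant subspace of
$C^\infty(\R)$ is the closed span of the functions $t^ke^{\lambda t}$ that
it contains.

\begin{lemma}\label{line}
Let $B$ be a closed unital subalgebra of $C^\infty(\R)$ which separates
points and is invariant under translations and under $t\mapsto-t$. Then
$B$ contains the function $t$.
\end{lemma}
\begin{proof}
Suppose that $t\notin B$. The set
$\Lambda=\{\lambda\in\C:e^{\lambda t}\in B\}$ is a group. If
$t^ke^{\lambda t}\in B$ with $k\geq1$, then, applying $d/dt-\lambda$, we
get $te^{\lambda t}\in B$ and $\lambda\in\Lambda$; hence $t\in B$. So $B$
is the closed span of the $e^{\lambda t}$, $\lambda\in\Lambda$.

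There is a nonzero compactly supported distribution $\nu$ which
annihilates $B$. The entire function $\hat\nu(z)=\nu(e^{zt})$ is nonzero
and vanishes on $\Lambda$; thus $\Lambda$ is discrete. If
$\Lambda\subset i\R$, then the functions in $B$ have a common period,
which is impossible. Hence $\Lambda$ contains some $\lambda$ with
$\re\lambda>0$. For suitable $a$ and $m$, the function
$e^{-az}(1+z)^{-m}\hat\nu(z)$ is bounded in the right halfplane. It
vanishes at $k\lambda$, $k\geq1$, and
$\sum_k\re(k\lambda)/(1+|k\lambda|^2)=\infty$. This contradicts the
Blaschke condition.
\end{proof}

On a compact group, a bi-invariant algebra is stable under the
comultiplication (\cite[Section~2]{GiM}; the resulting semigroup structure
on the spectrum goes back to \cite{AS}). We need the following analogue.

\begin{lemma}\label{sum}
Let $B$ be a closed translation invariant subalgebra of $C^\infty(\R^r)$.
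The set $R$ of linear maps $T:\R^r\to\R^r$ such that $B\circ T\subseteq B$
is closed under addition and composition.
\end{lemma}
\begin{proof}
The assertion on composition is clear. Let $f\in B$ and
$\Phi(x,y)=f(x+y)$. Fix an open ball $Q$ and integers $m\geq0$,
$k>m+r/2$. Let $\cH$ be the Sobolev space $H^k(Q)$ and $P$ be the
orthogonal projection onto the closure of $B|_Q$. Evaluations of
derivatives of order at most $m$ at points of $Q$ are uniformly bounded
functionals on $\cH$. Hence the Hilbert tensor product $\cH\otimes\cH$
embeds continuously into $C^m(Q\times Q)$. It contains $\Phi$, as one sees
by cutting $\Phi$ off and expanding it in a Fourier series.

All the functions $\Phi(\cdot,y)$ and $\Phi(x,\cdot)$ belong to $B$.
Therefore $(P\otimes1)\Phi=(1\otimes P)\Phi=\Phi$, and
$\Phi=(P\otimes P)\Phi$. Since $Q$ and $m$ are arbitrary, $\Phi$ is a
limit in $C^\infty(\R^{2r})$ of finite sums $\sum u_j(x)v_j(y)$ with
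$u_j,v_j\in B$. If $S,T\in R$, then $f(Sx+Tx)$ is the limit of the
functions $\sum u_j(Sx)v_j(Tx)$, which lie in $B$.
\end{proof}

\begin{proposition}\label{flat}
Let $W$ be a finite group generated by reflections in $\R^r$, $r\geq1$,
which fixes no nonzero vector. Let $B$ be a closed unital subalgebra of
$C^\infty(\R^r)$ which separates points and is invariant under
translations and under $W$. Then $B$ contains all linear functions.
\end{proposition}
\begin{proof}
We have $\sum_{w\in W}w=0$. By Lemma~\ref{sum}, $R$ contains
$-1=\sum_{w\neq1}w$. Hence it contains $1-s$ for each reflection $s\in W$.
Write $x-sx=\ell(x)e$, where $\ell$ is a nonzero linear form and $e\neq0$.
The algebra $\{u\in C^\infty(\R):u\circ\ell\in B\}$ is closed and is
invariant under translations and under $t\mapsto-t$. It contains the
functions $t\mapsto f(te)$, $f\in B$, so it separates points. By
Lemma~\ref{line}, $\ell\in B$. These forms $\ell$ span the dual space
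because their common kernel is fixed by $W$.
\end{proof}

For the rest of this section, $M=G/K$ is as in Theorem~\ref{main}, $M_0$
is a point, and $s\geq1$. We identify $M$ with $\fp=T_oM$ by the
exponential map. For a factor of noncompact type, let $\fa_i\subset\fp_i$
be a maximal abelian subspace and $W_i$ be its Weyl group. For the
Euclidean factor, let $\fa_i$ be a line and $W_i=\{\pm1\}$. Set
$\fa=\bigoplus\fa_i$ and $W=\prod W_i$. A point of $\fa$ is {\it regular}
if no reflection in $W$ fixes it.

The following facts are standard \cite{He}, and evident for a Euclidean
space of dimension at least two. The group $K$ is connected and fixes only
$o$. We have $M=K\fa$, and the $K$-orbits of regular points fill an open
dense set $M_{\rm reg}$. An element of $K$ which fixes a regular point
fixes $\fa$ pointwise. The normalizer $N_K(\fa)$ acts on $\fa$ as $W$, and
the translations of $\fa$ are induced by elements of $G$.

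Let $H_i$ be the group of {\it all} isometries of $M_i$ which fix $\fa_i$
pointwise, and $H=\prod H_i$. This compact group normalizes $G$ and $K$.
Set
\[
\tilde K=KH,\qquad\tilde G=GH.
\]

\begin{lemma}\label{enlar}
The groups $K$ and $\tilde K$ have the same orbits in $M$, and $H$ is the
stable subgroup in $\tilde K$ of each regular point of $\fa$. Moreover,
$\fp^H=\fa$, and the action on $\fa$ identifies $N_{\tilde K}(H)/H$ with
$W$. In particular, $\tilde K/H$ satisfies {\rm(F)}.
\end{lemma}
\begin{proof}
For $x\in\fa$, $k\in K$, $h\in H$, we have $khx=kx$. This implies the
first two assertions. If $\fp^H=\fa$, then $N_{\tilde K}(H)$ preserves
$\fa$; hence it equals $N_K(\fa)H$, and its quotient by $H$ is $W$. So it
remains to prove that $\fp^H=\fa$. We may consider a single factor, and
the Euclidean case is clear.

Let $\theta$ be the Cartan involution of $\fg$ and $\Sigma$ be the system
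of restricted roots. Each automorphism of $\fg$ which commutes with
$\theta$ and fixes $\fa$ pointwise defines an element of $H$. Since
$\fp=\fa\oplus\bigoplus_{\alpha>0}(1-\theta)\fg_\alpha$, we have to show
that $\fg_\alpha^H=0$ for all $\alpha\in\Sigma$. There are three cases.

1) $\alpha/2\notin\Sigma$. Then $\alpha$ belongs to a base of $\Sigma$, so
there is a homomorphism $\epsilon:\mathbb Z\Sigma\to\{\pm1\}$ with
$\epsilon(\alpha)=-1$. The automorphism which equals $\epsilon(\beta)$ on
$\fg_\beta$ for each $\beta\in\Sigma\cup\{0\}$ belongs to $H$.

2) $\alpha/2\in\Sigma$ and $\dim\fg_\alpha>1$. For a nonzero
$v\in\fg_\alpha$, choose a nonzero $w\in\fg_\alpha$ orthogonal to $v$.
Then $\xi=[w,\theta v]$ centralizes $\fa$ and is orthogonal to it, so
$\xi\in\fh$. Since $2\alpha\notin\Sigma$, we have $[w,v]=0$ and
$[\xi,v]=[w,[\theta v,v]]$. This is a nonzero multiple of $w$, because
$[\theta v,v]$ is a nonzero multiple of the vector in $\fa$ dual to
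$\alpha$.

3) $\alpha/2\in\Sigma$ and $\dim\fg_\alpha=1$. By the table of
multiplicities \cite[Ch.~X]{He}, $M$ is of type AIII, DIII, or EIII; thus
it is Hermitian. Take a Chevalley basis of $\fg^\C$ with respect to a
compact Cartan subalgebra, such that $\fp$ is spanned by the vectors
$E_\gamma+E_{-\gamma}$ and $i(E_\gamma-E_{-\gamma})$ for the noncompact
roots $\gamma$. We may assume that $\fa$ is spanned by the vectors
$E_\gamma+E_{-\gamma}$, where $\gamma$ runs over Harish-Chandra's set of
strongly orthogonal roots \cite[Ch.~VIII, \S7]{He}. By Moore's description
of $\Sigma$ \cite{Mo},
$(1-\theta)\fg_\alpha=\R\,i(E_\gamma-E_{-\gamma})$ for some $\gamma$ in
this set. The conjugation of $\fg^\C$ over the real span of the Chevalley
basis preserves $\fp$ and $\fk=[\fp,\fp]$, fixes $\fa$ pointwise, and acts
on this line as $-1$.
\end{proof}

\begin{theorem}\label{crit}
Let $M$ be as in Theorem~\ref{main}, with no compact factor, and $A$ be an
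invariant function algebra on $M$. Then $A=C(M)$ if and only if each
complex covector at $o$ is the differential of a function in $A^\infty$.
\end{theorem}
\begin{proof}
The necessity is clear. We prove the sufficiency in four steps.

{\it Step 1. We may assume that $A$ is $\tilde G$-invariant.} Choose
$f_j\in A^\infty$ such that $f_j(o)=0$ and the $df_j(o)$ are orthonormal
coordinates in $\fp$. The average $h$ of $\sum f_j^2$ over $K$ belongs to
$A^\infty$, and $h(x)=|x|^2+O(|x|^3)$. By Lemma~\ref{enlar}, $h$ is
$H$-invariant. Since $H$ normalizes $G$, the closed unital algebra
generated by the $G$-translates of $h$ is $\tilde G$-invariant. It
contains the derivative of $h$ along each Killing field $\xi\in\fg$, and
the differential of this derivative at $o$ is
$2\langle\xi(o),\cdot\rangle$. So this subalgebra of $A$ satisfies the
hypothesis, and we replace $A$ by it.

{\it Step 2. $A$ separates points.} By invariance, the hypothesis holds at
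each point of $M$. Hence the set
$\{x:f(x)=f(o)\text{ for all }f\in A\}$ is discrete. It is invariant under
the connected group $K$, so it consists of $K$-fixed points and equals
$\{o\}$. It remains to use the transitivity of $G$.

{\it Step 3.} Fix a closed ball $Q\subset\fa\cong\R^r$ centred at $0$. Let
$S$ be the closure of $A^K|_Q$ in $C(Q)$. {\it For each regular $x\in Q$
there is $b\in C(Q)^W$ such that}
\begin{equation}\label{ideal}
b(x)\neq0,\qquad b\cdot C(Q)^W\subseteq S.
\end{equation}

By Step 2, Proposition~\ref{flat} applies to the closure of
$A^\infty|_\fa$ in $C^\infty(\fa)$. Hence there are $\tilde K$-finite
functions $\varphi_1,\dots,\varphi_r\in A^\infty$ such that the map
$\varphi=(\varphi_1,\dots,\varphi_r)|_\fa$ satisfies
$\|d\varphi-1\|\leq1/8$ on $2Q$. Let $E$ be the span of their
$\tilde K$-translates, and set
\[
V=E^*\oplus\fp^\C,\qquad U=V^H=(E^*)^H\oplus\fa^\C.
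\]
Evaluation defines a $\tilde K$-equivariant map $F_0:M\to E^*\subset V$
with components in $A^\infty$. There is a linear map $\pi:V\to\C^r$ such
that $\pi\circ F_0=\varphi$ on $\fa$.

If the $\fa^\C$-component of $u\in U$ has a regular real part, then
$\tilde K_u=H$. Thus Lemma~\ref{cond} applies to $\tilde K$, $H$, and $V$.
Let $c$ be the resulting polynomial and choose $v\in U$ with $c(v)\neq0$.
The orbit $\tilde Kx\cong\tilde K/H$ satisfies (F). By
Lemma~\ref{latyp}(c) and Step 2, the restriction of $A$ is dense in
$C(\tilde Kx)$. Lemma~\ref{inter} gives an equivariant map $F_1:M\to V$
with components in $A^\infty$ such that $F_1(x)=v$.

Set $F=(1-\varepsilon)F_0+\varepsilon F_1$. By equivariance, $F$ maps
$\fa$ into $U$, and $F|_\fa$ commutes with $W$. The number $c(F(x))$ is a
polynomial in $\varepsilon$ which does not vanish at $\varepsilon=1$.
Hence, for small $\varepsilon>0$,
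\[
c(F(x))\neq0,\qquad\|d(\pi\circ F|_\fa)-1\|\leq1/4\quad\text{on }2Q.
\]
By Lemma~\ref{gauss}, $\cP(U)\circ F$ is dense in $C(Q)$. Averaging over
$W$, we see that $\cP(U)^W\circ F$ is dense in $C(Q)^W$. For each
$q\in\cP(U)^W$ there is $p\in\cP(V)^{\tilde K}$ such that $p|_U=cq$, and
$p\circ F\in A^K$. Therefore \eqref{ideal} holds for $b=c\circ F|_Q$.

{\it Step 4. $A=C(M)$.} Let $u$ be a continuous $K$-invariant function
with compact support in $M_{\rm reg}$, and $Q$ be a ball as above. Choose
finitely many functions $b_j$ as in Step 3 with no common zero in
$Q\cap\operatorname{supp}u$. On $Q$, we have
\[
u=\sum_jb_j\,\frac{u\,\overline{b_j}}{\sum_i|b_i|^2},
\]
where the fractions, extended by zero, belong to $C(Q)^W$. Thus
$u|_Q\in S$. For $K$-invariant functions, uniform convergence on $Q$ is
the same as uniform convergence on the ball $KQ\subset M$. Since $Q$ is
arbitrary, $u\in A$.

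The set $M_{\rm reg}$ meets every neighbourhood of $o$. Hence $A$ contains
nonzero real functions with supports of arbitrarily small diameter. Their
translates separate points, and $A=C(M)$ by the Stone--Weierstrass
theorem.
\end{proof}

The line has to be excluded in Theorems~\ref{main} and~\ref{crit}. For
$M=G=\R$, the closed span of the functions $e^{int}$, $n\geq0$, is a
counterexample to both.

\section{Algebras on symmetric spaces and semisimple groups}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed algebras are clearly invariant. Let $A$ be any invariant
function algebra. Write $M=M_0\times M'$ and $M'=G'/K'$. The differentials
at $o$, along $M'$, of the functions in $A^\infty$ form a $K'$-submodule
$D$ of the complex cotangent space of $M'$. This space is a sum of
pairwise inequivalent irreducible modules: one for each non-Hermitian
factor, and two, of types $(1,0)$ and $(0,1)$, for each Hermitian factor.
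Hence $D$ is the sum of some of them. Replacing the complex structures of
some factors by the opposite ones, we get
\[
M'=Z\times Y\times\Omega,\qquad
D=(T_o^*Y)^\C\oplus(T_o^*\Omega)^{1,0},
\]
where $Z$, $Y$, $\Omega$ are products of factors in \eqref{derham}, and
those of $\Omega$ are Hermitian. By invariance, the functions in
$A^\infty$ are constant along $Z$ and holomorphic along $\Omega$. By
density, this is true for $A$. We omit $Z$ from now on.

The space $M_0$ satisfies (F), since $K_0$ fixes no nonzero tangent
vector. The closure of the restriction of $A$ to $M_0\times\{x'\}$ does
not depend on $x'\in M'$. By Lemma~\ref{latyp}(c), it equals $C(X)$, where
$X=G_0/L$ for some closed $L\supseteq K_0$. Thus the elements of $A$ are
continuous functions $f(x,y,z)$ on $X\times Y\times\Omega$ which are
holomorphic in $z$. We show that $A$ contains all such functions.

Realize $\Omega$ as a convex circular domain with base point $0$, using
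the Harish-Chandra embedding for the factors of noncompact type. A circle
$T$ in the centre of $K'$ acts on $\Omega$ by scalars and acts trivially
on the other factors. For $f\in A$, the functions
\begin{equation}\label{circle}
\int_Tf(x,y,tz)\,dt=f(x,y,0),\qquad
\int_Tf(x,y,tz)\,t^{-1}dt=\partial_zf(x,y,0)\cdot z
\end{equation}
belong to $A$.

Let $B$ be the algebra of the functions in $A$ which depend only on $y$.
It is an invariant function algebra on $Y$. Let $\lambda$ be a complex
covector of $Y$ at $o$. By \eqref{circle}, there is
$f=f(x,y)\in A^\infty$ with $d_yf(o,o)=\lambda$. Subtracting the average
of $f$ over $K'$, we may assume that $f(x,o)=0$ for all $x$. This does not
change $d_yf(x,o)$, since $K'$ fixes no nonzero covector. For
$u=u(x,y)\in A^\infty$, the average of $uf$ over $G_0$ lies in $B^\infty$,
and its differential at $o$ is
\[
\int_Xu(x,o)\,d_yf(x,o)\,dx.
\]
By \eqref{circle}, the functions $u(\cdot,o)$ are dense in $C(X)$. So this
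integral can be made arbitrarily close to $\lambda$. The differentials of
the functions in $B^\infty$ form a linear space, which must therefore
contain $\lambda$. By Theorem~\ref{crit}, $B=C(Y)$.

Applying Lemma~\ref{local} to the algebra $A^T$ and the projection
$X\times Y\to Y$, we get $C(X\times Y)\subseteq A$. By the second formula
in \eqref{circle}, the restriction of $A$ to the fibre $\Omega$ over the
base point of $X\times Y$ contains all linear functions of $z$. By
invariance, this holds for every fibre. Polynomials are dense in
$\cO(\Omega)$, so Lemma~\ref{local} shows that $A$ consists of all
continuous functions on $X\times Y\times\Omega$ which are holomorphic in
$z$. By the same lemma, this algebra is the closure of the corresponding
product $A_0\otimes\dots\otimes A_s$.
\end{proof}

Corollary~\ref{irred} follows by applying the theorem to the closed unital
algebra generated by the translates of $f$. We also get a noncompact
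counterpart of the criterion of \cite{Gi}.

\begin{corollary}
Let $M$ be as in Theorem~\ref{main}. An invariant function algebra $A$ on
$M$ is antisymmetric if and only if each $K$-invariant probability measure
with compact support is multiplicative on $A$.
\end{corollary}
\begin{proof}
If $A$ is antisymmetric, then $A=\cO(\Omega)$. By \eqref{circle}, each
such measure represents the evaluation at $o$. If $A$ contains a
nonconstant real function $u$, take such a measure $\mu$ on whose support
$u$ is not constant. Then $\int u^2d\mu>(\int u\,d\mu)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
If $\fg$ has a complex simple ideal, then $G$ maps onto a complex linear
group. The holomorphic functions on it define a bi-invariant algebra on
$G$ which is not self-conjugate. If $\fg$ has an ideal of noncompact
Hermitian type, then $G$ acts on a circular bounded symmetric domain
$\Omega$, and some one parameter subgroup acts by $z\mapsto e^{it}z$. The
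functions $g\mapsto f(gz)$, where $f\in\cO(\Omega)$ and $z\in\Omega$,
generate a bi-invariant function algebra. Its restriction to this subgroup
contains $e^{it}$ and consists of $2\pi$-periodic functions whose negative
Fourier coefficients vanish. Hence it is not self-conjugate.

Suppose that $\fg$ has no ideals of these two kinds, and let $A$ be a
bi-invariant function algebra. The common level sets of the functions in
$A$ are the cosets of a closed normal subgroup. The quotient group
satisfies the same hypothesis, so we may assume that $A$ separates points.
We prove that $A=C(G)$.

Let $\fg=\fk+\fp$ be a Cartan decomposition. Since there are no Hermitian
ideals, $\fk$ is semisimple, and the corresponding connected subgroup $K$
is compact. As a homogeneous space of $K\times K$, it satisfies (F). By
Lemma~\ref{latyp}(c), $A|_K$ is dense in $C(K)$; the same is true on each
coset $gK$. By Lemma~\ref{local}, it is sufficient to show that
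$C(G/K)\subseteq A$.

The right $K$-invariant functions in $A$ form an invariant function
algebra on $G/K$. By Theorem~\ref{main}, it equals $C(G/L)$, where $L$ is
connected and $\frl$ is the sum of $\fk$ and some simple ideals of $\fg$.
Thus each right $K$-invariant function in $A$ is constant on $L$. The
algebra $\frl^\C$ is semisimple. Since $\fg$ has no complex ideals, each
simple ideal of $\frl^\C$ has a nonzero intersection with $\fk^\C$.

Apply Lemma~\ref{inter} to the action of $K$ on $G$ by right translations.
We get maps $F,F':G\to\operatorname{End}\fk^\C$ with entries in $A^\infty$
such that
\[
F(gk)=F(g)\Ad k,\qquad F'(gk)=(\Ad k)^{-1}F'(g),\qquad F(e)=F'(e)=1.
\]
For $a\in L$ and $\xi,\eta\in\fk^\C$, the maps
\[
g\mapsto F(ag)F'(g),\qquad g\mapsto F(g)[F'(g)\xi,F'(g)\eta]
\]
are right $K$-invariant and have entries in $A$. Hence they are constant
on $L$. The first map gives $F'(g)=F(g)^{-1}$ and $F(ag)=F(a)F(g)$ for
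$a,g\in L$. The second shows that $F(g)$ is an automorphism of $\fk^\C$.

So $F|_L$ is a homomorphism $L\to\operatorname{Aut}\fk^\C$ which extends
the adjoint representation of $K$. All derivations of $\fk^\C$ are inner,
and the differential of $F|_L$ defines a homomorphism
$\frl^\C\to\fk^\C$ which is the identity on $\fk^\C$. Its kernel is an
ideal which meets $\fk^\C$ trivially; hence it is zero. Therefore
$\frl=\fk$ and $L=K$.
\end{proof}

\end{document}
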